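\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Finite projectivity over valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a valuation ring $R$ with total quotient ring $Q$, Couchot showed that all singly projective $R$-modules are finitely projective exactly when $Q$ is maximal, and that all flat $R$-modules are finitely projective exactly when $Q$ is artinian. A short proof of this theorem is given. It needs only Baer's criterion, the existence of injective hulls and the first properties of flatness. The companion results on content, locally projective and separable modules are then proved, the last of them with the help of the pure-injective hull of $R$.
\end{abstract}
\maketitle

This paper is concerned with the implications
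\[\text{flat}\quad\Leftarrow\quad\text{singly projective}\quad\Leftarrow\quad\text{finitely projective},\]
which hold for modules over any valuation ring $R$. Over a valuation domain both can be reversed, by results of Azumaya (\cite{Azu87}). When zero-divisors are allowed, the answer depends on the total quotient ring $Q$. The main theorem of Couchot's paper \cite{Cou07} says that singly projective modules are always finitely projective if and only if $Q$ is maximal, and that flat modules are always finitely (or singly) projective if and only if $Q$ is artinian. These are Corollary 4.8 and Theorem 4.12 of the arXiv version, whose numbering we use. Behboodi, Couchot and Shojaee (\cite{BCS}) extended the second statement to arithmetical rings, relying on \cite{Cou07} for finite projectivity. We know of no other proof of the first.

The proof in \cite{Cou07} rests on a structure theory: flat content modules are described by their pure-essential free submodules, and injective hulls of flat modules are shown to be flat. The case $R=Q$ is then settled through local projectivity, and finite projectivity is brought down from $Q$ to $R$ by the Mittag-Leffler criterion of Jones (\cite{Jon82}). The statement on flat modules also uses Bass's Theorem P (\cite{Bas60}) and a result of Zhu (\cite{She91}).

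None of these tools is used in Sections~\ref{S:def}--\ref{S:flat}, which contain a complete proof of both statements (Theorems~\ref{T:singly} and~\ref{T:flat}). Two observations replace them. If $Q$ is maximal, one homomorphism into $Q$ splits a cyclic summand off any finitely generated submodule of a singly projective module. So this submodule is a direct sum of cyclic modules, and single projectivity applies to each summand. Conversely, a submodule of the injective hull of $R$ which embeds in $R^n$ already embeds in $R$. So this hull can be finitely projective only if it equals $Q$. Both arguments take place over $R$, and no change of rings is needed.

In Section~\ref{S:content} we prove the three companion theorems of \cite{Cou07} on content, locally projective and separable modules. That section plays no part in the proof of the main theorem. The results of \cite{Cou07} on coherence and on other classes of rings are not considered here.

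\section{Definitions and preliminaries}
\label{S:def}

Throughout, $R$ is a \textbf{valuation ring}, that is, a non-zero commutative ring whose ideals form a chain. We write $P$ for its maximal ideal, $Z$ for the prime ideal of its zero-divisors, and $Q=R_Z$. Modules are $R$-modules, and annihilators $(0:x)$ are always taken in $R$. An element $x$ of a module is \textbf{faithful} if $(0:x)=0$. A module is \textbf{uniserial} if its submodules form a chain.

A module $M$ is \textbf{finitely projective} if the inclusion of every finitely generated submodule into $M$ factors through a free module, and \textbf{singly projective} if this holds for every cyclic submodule. A valuation ring is \textbf{maximal} if every chain of cosets of ideals has a common point. This agrees with the usual definition by the finite intersection property, since two cosets that meet are comparable.

The following facts are immediate, and we use them without comment.
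\begin{itemize}
\item If $a,b\in R$ and $b\notin Ra$, then $a\in Pb$. In particular $Z=sZ$ for $s\in R\setminus Z$, so $Z$ is also the maximal ideal of the valuation ring $Q$.
\item The $R$-module $Q$ is uniserial, as one sees by taking common denominators.
\item For an ideal $A$, every element of $AM$ has the form $am$ with $a\in A$, $m\in M$.
\item Since finitely generated ideals are principal, $M$ is flat if and only if $rx=0$ implies $x\in(0:r)M$, for $r\in R$ and $x\in M$. In a flat module $M$, every element outside $ZM$ is therefore faithful.
\end{itemize}

The three lemmas of this section are known, and we include their proofs. For the first see \cite[Lemma 2]{Cou03} and \cite{Gil71}. The second is \cite[Lemma 4.1]{Cou07}. The third is a form of a theorem of Klatt and Levy (\cite[Theorem 2.3]{KlLe69}).

\begin{lemma}\label{L:ann}
Let $x$ be an element of a module, let $s\in R$ and let $a,b\in Q$.
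\begin{enumerate}
\item If $sx\ne0$, then $(0:x)=s(0:sx)$.
\item If $(0:a)\subseteq(0:b)$, then $b\in Qa$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} $(1)$. If $rx=0$ then $s\notin Rr$, so $r=st$ with $t\in(0:sx)$. The other inclusion is clear.

$(2)$. After clearing denominators we may assume that $a,b\in R$ and $b\notin Ra$. Then $a=bc$ with $c\in R$, and $a\ne0$ because $b\ne0$. By $(1)$, $(0:c)=b(0:a)\subseteq b(0:b)=0$. So $c$ is a unit of $Q$. \qed

\begin{lemma}\label{L:faithful}
A module $M$ is singly projective if and only if every non-zero element of $M$ is a multiple of a faithful element.
\end{lemma}
\textbf{Proof.} If $x\in Ry$ with $y$ faithful, the inclusion of $Rx$ factors through $Ry\cong R$. Conversely, let $x\ne0$ and suppose that the inclusion of $Rx$ factors through $\phi:Rx\rightarrow F$, with $F$ free. The coordinates of $\phi(x)$ generate a principal ideal $Ra$. Then $(0:x)=(0:\phi(x))=(0:a)$, and $x=ay$ for some $y\in M$ because $\phi(x)\in aF$. Lemma~\ref{L:ann}(1) gives $(0:y)=a(0:a)=0$. \qed

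\begin{lemma}\label{L:inj}
The ring $Q$ is maximal if and only if it is injective as an $R$-module.
\end{lemma}
\textbf{Proof.} Let $Q$ be maximal, let $I$ be an ideal of $R$ and let $f:I\rightarrow Q$ be a homomorphism. For $r\in I$ the set $C_r=\{q\in Q\mid rq=f(r)\}$ is non-empty by Lemma~\ref{L:ann}(2), so it is a coset of an ideal of $Q$. These cosets form a chain, since $C_r\subseteq C_{tr}$ for $t\in R$. A common point extends $f$ to $R$, and Baer's criterion applies.

Now let $Q$ be injective, and let $(q_i+L_i)$ be a chain of cosets of ideals of $Q$. We may assume that it has no smallest member. Since $q_i-q_j\in L_i+L_j$, the maps $r\mapsto rq_i$ on the ideals $(0:L_i)$ define one homomorphism on their union. So there is $q\in Q$ with $(0:L_i)\subseteq(0:q-q_i)$ for all $i$. Given $i$, choose a strictly smaller coset $q_j+L_j$ and $b\in L_i\setminus L_j$. Then $L_j\subseteq Qb$, so $(0:b)\subseteq(0:q-q_j)$. By Lemma~\ref{L:ann}(2), $q\in q_j+Qb\subseteq q_i+L_i$. \qed

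\section{Singly projective modules}
\label{S:singly}

The first step of the next proof imitates the splitting of an element of maximal order from a finite abelian group. Condition $(2)$ recalls the decomposition of finitely generated modules over almost maximal valuation rings (see \cite{Gil71}), but $R$ need not be almost maximal here. The use of the injective hull as a test module comes from \cite{Cou07}, and the computation of annihilators in it is adapted from the first step of the proof of \cite[Proposition 1]{Cou06}.

\begin{theorem}\label{T:singly}
For a valuation ring $R$, these conditions are equivalent:
\begin{enumerate}
\item $Q$ is maximal;
\item every finitely generated submodule of a singly projective module is a direct sum of cyclic modules;
\item every singly projective module is finitely projective.
\end{enumerate}
\end{theorem}
\textbf{Proof.} $(1)\Rightarrow(2)$. Let $N=Rx_1+\dots+Rx_n$ be a submodule of a singly projective module, numbered so that $(0:x_1)$ is the smallest of the ideals $(0:x_i)$. By Lemma~\ref{L:faithful}, $Rx_1$ embeds in $R$. By Lemma~\ref{L:inj}, this embedding extends to a homomorphism $f:N\rightarrow Q$. As $Q$ is uniserial, $f(N)=Rf(x_j)$ for some $j$. Then
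\[(0:f(x_j))\subseteq(0:f(x_1))=(0:x_1)\subseteq(0:x_j),\]
so $f$ maps $Rx_j$ isomorphically onto $f(N)$. Hence $N=Rx_j\oplus\ker f$. The module $\ker f\cong N/Rx_j$ is generated by $n-1$ elements, and induction on $n$ applies.

$(2)\Rightarrow(3)$. Factor the inclusion of each cyclic summand through a free module, and take the direct sum of these free modules.

$(3)\Rightarrow(1)$. Let $E$ be the injective hull of the $R$-module $Q$. It is an essential extension of $R$. By Lemma~\ref{L:inj} it suffices to show that $E=Q$.

Let $0\ne x\in E$, and choose $s\in R$ with $0\ne sx\in R$. By Lemma~\ref{L:ann}(2), $sx=sq$ for some $q\in Q$. By Lemma~\ref{L:ann}(1), $(0:x)=s(0:sq)=(0:q)$. So $Rx\cong Rq$ embeds in $R$. Since $E$ is injective, the inclusion $Rx\rightarrow E$ factors through this embedding. Thus $E$ is singly projective.

By $(3)$, the module $R+Rx$ now embeds in some $R^n$. Non-zero submodules of $E$ meet $R$ in non-zero ideals, so finitely many of them cannot have zero intersection. Hence one of the $n$ coordinate maps $R+Rx\rightarrow R$ is injective, and $R+Rx$ is uniserial. So either $x\in R$, or $1=tx$ for some $t\in R$. In the second case $t\notin Z$. Multiplication by $t$ is then injective on $R$, hence on $E$, and $x=t^{-1}\in Q$. \qed

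\section{Flat modules}
\label{S:flat}

The second half of the main theorem follows from the first. The direct limit below is the flat module used by Bass in \cite{Bas60}.

\begin{theorem}\label{T:flat}
For a valuation ring $R$, these conditions are equivalent:
\begin{enumerate}
\item $Z$ is nilpotent;
\item $Q$ is artinian;
\item every flat module is finitely projective;
\item every flat module is singly projective.
\end{enumerate}
\end{theorem}
\textbf{Proof.} Note first that $Z=Qt$ for any $t\in Z\setminus Z^2$, because an element $z\in Z\setminus Qt$ would give $t\in Zz$.

$(1)\Leftrightarrow(2)$. If $Z$ is nilpotent, then $Z=0$ or $Z\ne Z^2$, so $Z=Qt$ with $t$ nilpotent. Every element of $Q$ is then a unit times a power of $t$, and $Q$ has finitely many ideals. Conversely, the maximal ideal of a local artinian ring is nilpotent.

$(1)\Rightarrow(3)$. Let $M$ be flat and $0\ne x\in M$. Take the largest $k\geq0$ with $x\in Z^kM$, and write $x=ay$ with $a\in Z^k$. Then $y\notin ZM$, so $y$ is faithful. By Lemma~\ref{L:faithful}, $M$ is singly projective. The artinian ring $Q$ is maximal, so $M$ is finitely projective by Theorem~\ref{T:singly}.

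$(3)\Rightarrow(4)$ is trivial.

$(4)\Rightarrow(1)$. Suppose that $Z$ is not nilpotent. Then there are $a_1,a_2,\dots\in Z$ with $a_1\cdots a_n\ne0$ for all $n$. Indeed, if $Z\ne Z^2$, take every $a_n$ equal to a fixed generator of $Z$ over $Q$. If $Z=Z^2$, then $bZ\ne0$ implies $baZ\ne0$ for some $a\in Z$, so the $a_n$ can be chosen successively with $a_1\cdots a_nZ\ne0$. The direct limit $M$ of
\[R\xrightarrow{\ a_1\ }R\xrightarrow{\ a_2\ }R\xrightarrow{\ a_3\ }\cdots\]
is flat and non-zero. Each of its elements is a multiple of some zero-divisor $a_n$, so none is faithful. By Lemma~\ref{L:faithful}, $M$ is not singly projective. \qed

\section{Content, locally projective and separable modules}
\label{S:content}

For $x\in M$, let $\mathrm{c}(x)$ be the intersection of the ideals $A$ with $x\in AM$. One calls $M$ a \textbf{content module} if $x\in\mathrm{c}(x)M$ for all $x$. Over $R$ this means that each $x$ can be written $x=ay$ in such a way that $x\in bM$ implies $a\in Rb$; then $\mathrm{c}(x)=Ra$.

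A module $M$ is \textbf{locally projective} if every finite subset is fixed pointwise by an endomorphism of $M$ which factors through a free module. Such a module is finitely projective. It is also a content module: each $x$ is a finite sum $\sum\phi_k(x)x_k$ with $\phi_k\in\mathrm{Hom}_R(M,R)$ and $x_k\in M$, and $\phi_k(x)\in\mathrm{c}(x)$. Finally, $M$ is \textbf{separable} if every finite subset lies in a direct summand of the form $U_1\oplus\dots\oplus U_n$, with each $U_k$ uniserial.

We first recover \cite[Corollaries 4.4 and 4.7]{Cou07}.

\begin{corollary}\label{C:content}
For a valuation ring $R$:
\begin{enumerate}
\item all singly projective modules are content modules if and only if $Z=P$;
\item all singly projective modules are locally projective if and only if $R$ is self injective.
\end{enumerate}
\end{corollary}
\textbf{Proof.} $(1)$. Suppose that $Z=P$, so that $R=Q$. In a singly projective module $M$, write a non-zero element as $x=ay$ with $y$ faithful. If $x\in bM$ then $(0:b)\subseteq(0:x)=(0:a)$, and $a\in Rb$ by Lemma~\ref{L:ann}(2).

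Conversely, $Q$ is singly projective by Lemma~\ref{L:faithful}. If it is a content module, then $\mathrm{c}(1)=Ra$ with $1\in aQ$. For $s\in R\setminus Z$ we have $1\in asQ$, so $a\in Ras$, and $s$ is a unit of $R$.

$(2)$. If $R$ is self injective, its essential extension $Q$ equals $R$. Let $N$ be a finitely generated submodule of a singly projective module $M$. By Lemma~\ref{L:inj} and Theorem~\ref{T:singly}, its inclusion factors through a map $N\rightarrow R^n$, and this map extends to $M$. So $M$ is locally projective. For the converse, $R=Q$ by $(1)$, and $Q$ is injective by Theorem~\ref{T:singly} and Lemma~\ref{L:inj}. \qed

\bigskip
The last theorem needs the following standard facts on purity (\cite{War69}, \cite{War70}, \cite[Chapter XIII]{FuSa01}). Only the first uses that $R$ is a valuation ring.
\begin{itemize}
\item A submodule $N$ of $M$ is pure if and only if $N\cap rM=rN$ for all $r\in R$.
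\item In a pure-injective module, every finitely solvable system of linear equations is solvable.
\item $R$ has a \textbf{pure-injective hull} $H$. This is a pure-injective module containing $R$ as a pure submodule, such that $R\rightarrow H/K$ is not a pure monomorphism for any submodule $K\ne0$. It is a direct summand of every pure-injective pure extension of $R$, in particular of $R^{++}$, where $M^+=\mathrm{Hom}_{\mathbb{Z}}(M,\mathbb{Q}/\mathbb{Z})$.
\end{itemize}

The next lemma is known (\cite[Theorem XI.4.2]{FuSa85}). We prove it in the manner of Ingleton's non-archimedean Hahn--Banach theorem (\cite{Ing52}).

\begin{lemma}\label{L:split}
If $R$ is maximal, every pure uniserial submodule $U$ of a module $M$ is a direct summand.
\end{lemma}
\textbf{Proof.} Consider the homomorphisms $f:N\rightarrow U$, with $U\subseteq N\subseteq M$, which are the identity on $U$ and satisfy $f(N\cap rM)\subseteq rU$ for all $r\in R$. The identity of $U$ is one of them, and Zorn's lemma gives a maximal one. We show that each $x\in M$ lies in its domain $N$.

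For $n\in N$ and $s,t\in R$ with $n\in sx+stM$, put
\[B(n,s,t)=\{u\in U\mid f(n)\in su+stU\}.\]
This set is non-empty because $n\in sM$, so it is a coset of a submodule of $U$. Any two such cosets meet. Indeed, let $u\in B(n,s,t)$ and $u'\in B(n',s',t')$, where $s'=ks$, say. Applying $f$ to $n'-kn\in s'tM+s't'M$ gives $s'(u'-u)=s'tv+s't'v'$ for some $v,v'\in U$, and then $u+tv$ lies in both cosets.

So the cosets form a chain. Unless they all equal $U$, one of them lies in a cyclic submodule of $U$, and this one and the smaller ones can be pulled back to $R$. As $R$ is maximal, they have a common point $u$.

Now $n-sx\in rM$ implies $f(n)-su\in rU$. If $r\in Rs$ this holds by the choice of $u$, and if $s\in Rr$ it holds because $n\in rM$. Hence $n-sx\mapsto f(n)-su$ is well defined (take $r=0$), and it extends $f$ to a map of the same kind on $N+Rx$. Therefore $x\in N$. \qed

\bigskip
In \cite{Cou07} the following lemma is drawn from \cite[Propositions 1 and 2]{Cou06}, whose proof goes through the injective hulls of the rings $R/Rr$. Here is a direct argument.

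\begin{lemma}\label{L:hull}
The pure-injective hull $H$ of $R$ is a singly projective, flat content module.
\end{lemma}
\textbf{Proof.} Let $s,a\in R$ with $sa\ne0$. By Lemma~\ref{L:ann}(1), on $R$ the kernel of multiplication by $s$ lies in the image of multiplication by $a$. The functor $M\mapsto M^{++}$ is exact and $R$-linear, so the same holds on $R^{++}$ and on its summand $H$:
\begin{equation}\label{E:div}
sa\ne0,\quad w\in H,\quad sw=0\quad\Rightarrow\quad w\in aH.
\end{equation}

Let $0\ne x\in H$. Since $R\rightarrow H/Rx$ is not a pure monomorphism, there are $r,s\in R$ and $h\in H$ such that $b=sx+rh$ lies in $R\setminus Rr$ (with $r=0$ if the map is not injective). Write $r=bp$ with $p\in P$, and put $u=1-ph$, so that $sx=bu$. For $t,c\in R$ we have
\begin{equation}\label{E:unit}
tu\in cH\quad\Rightarrow\quad t\in Rc,
\end{equation}
because purity gives $t\in Rtp+Rc$. In particular $u$ is faithful, and $b=sa$ for some $a\in R$.

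Now $s(x-au)=0$ and $sa\ne0$, so $x=ay$ for some $y\in H$ by \eqref{E:div}. From $by=bu\ne0$ and Lemma~\ref{L:ann}(1) we get $(0:y)=(0:u)=0$. Thus $H$ is singly projective. It is flat, since $tx=0$ implies $a\in(0:t)$. Finally, if $x\in cH$ then $sau\in scH$, so $sa\in Rsc$ by \eqref{E:unit}. As $sa\ne0$, this excludes $c\in Pa$. Hence $a\in Rc$, and $H$ is a content module. \qed

\bigskip
We can now prove \cite[Theorem 4.9]{Cou07}. The test module $H$ and the submodule $M\cap Qy$ are the ones used there.

\begin{theorem}\label{T:max}
For a valuation ring $R$, these conditions are equivalent:
\begin{enumerate}
\item $R$ is maximal;
\item every singly projective module is separable;
\item every flat content module is locally projective.
\end{enumerate}
\end{theorem}
\textbf{Proof.} $(1)\Rightarrow(2)$. A singly projective module $M$ is flat by Lemma~\ref{L:faithful}, so it embeds in the flat module $M_Z$, and $ZM_Z=ZM\subseteq M$. Given $0\ne x\in M$, choose a faithful $y\in M$ with $x\in Ry$. The uniserial module $U=M\cap Qy$ contains $x$.

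To see that $U$ is pure, let $rm=qy$ with $0\ne r\in R$, $m\in M$ and $q\in Q$. Then $(0:r)\subseteq(0:q)$, so $q=rq'$ with $q'\in Q$ by Lemma~\ref{L:ann}(2). Flatness gives $m-q'y\in ZM_Z\subseteq M$. Hence $q'y\in U$ and $rm\in rU$.

By Lemma~\ref{L:split}, $M=U\oplus M'$, and $M'$ is again singly projective. For a finite set containing $x$, we apply induction to the components in $M'$ of its other elements.

$(1)\Rightarrow(3)$. Let $M$ be a flat content module, and write $0\ne x\in M$ as $x=ay$ with $\mathrm{c}(x)=Ra$. Then $y\notin PM$, since $a\notin Pa$. Suppose that $by=rm$ with $m\in M$ and $b\notin Rr$. Then $r=bp$ with $p\in P$, and $b(y-pm)=0$ forces $y\in PM$ by flatness, a contradiction. So $by\in rM$ implies $b\in Rr$. Thus $Ry$ is pure, and it is free (take $r=0$). By Lemma~\ref{L:split} it has a complement, which is again a flat content module. By induction as above, every finite subset of $M$ lies in a free direct summand.

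$(2)$ or $(3)\Rightarrow(1)$. By Lemma~\ref{L:hull}, $H$ is separable or locally projective. Using $1\notin PH$, we find a homomorphism $H\rightarrow R$ which sends $1$ to a unit. In the locally projective case, $1=\sum\phi_k(1)h_k$, so some $\phi_k(1)$ is a unit. In the separable case, $1$ has a component $u\notin PH$ in some uniserial summand $U$. Then $U=Ru$, and $u$ is faithful because $H$ is flat, so we take the projection onto $U\cong R$.

It follows that $R$ is a summand of $H$, so $R$ is pure-injective. Let $(a_i+L_i)$ be a chain of cosets in $R$ with no smallest member. For each $i$ choose a strictly smaller coset $a_{j(i)}+L_{j(i)}$ and $b_i\in L_i\setminus L_{j(i)}$. Then
\[a_{j(i)}+L_{j(i)}\subseteq a_{j(i)}+Rb_i\subseteq a_i+L_i.\]
The system $X=a_{j(i)}+b_iY_i$ is therefore finitely solvable, hence solvable in $R$. The value of $X$ is a common point of the chain. \qed

\end{document}
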